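# The optimal regularity of velocity averages for rough space-dependent drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\operatorname{div}_x(a(x,\lambda)h)=\partial_\lambda^\kappa\gamma$, where $h\in L^p$, $\gamma$ is a measure or an $L^\sigma$ function, and the non-degenerate drift $a$ has $s\le1$ derivatives in $L^q$. We determine the optimal dimension-free Sobolev exponent of the velocity averages of $h$. It strictly improves the exponents of Erceg–Karlsen–Mitrović and of Alphonse–Guelmame–Vovelle, under weaker hypotheses on the drift. For scalar conservation laws whose flux is $BV$ in $x$, we reach the Lions–Perthame–Tadmor exponent $\alpha/(2+\alpha)$.

## 1. Setting and results

Let $\Omega\subset\mathbb R^D$, $D\ge2$, and $\Lambda\subset\mathbb R^m$ be bounded and open. Time, if present, is one of the coordinates of $x\in\Omega$. Write $\lambda=(\lambda',\lambda'')$ with $\lambda'\in\mathbb R^{m'}$, $0\le m'\le m$. We study
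$$
\operatorname{div}_x\big(a(x,\lambda)h\big)=\sum_{|\kappa|\le k}\partial_{\lambda'}^\kappa\gamma_\kappa\quad\text{in }\mathcal D'(\Omega\times\Lambda),\tag{1}
$$
with $h\in L^p$ and $\gamma_\kappa\in L^\sigma$. When $\sigma=1$, the $\gamma_\kappa$ may be finite measures, and $\|\gamma_\kappa\|_1$ denotes the total variation. The parameters satisfy
$$
1<p\le\infty,\quad p'\le q\le\infty,\quad 1\le\sigma\le p,\quad 1\le r\le p,\quad r<\infty,\quad s,\alpha\in(0,1],\quad k\in\mathbb N_0 .
$$
The Borel field $a$ satisfies the following for some $M\ge1$.

* **(A1)** For a.e. $x$, the map $a(x,\cdot)$ is bounded by $M$ and is $M$-Lipschitz in $\lambda'$.
* **(A2)** $\|a(\cdot+z,\cdot)-a\|_{L^q((\Omega\cap(\Omega-z))\times\Lambda)}\le M|z|^s$ for all $z\in\mathbb R^D$.
* **(A3)** For a.e. $x$, $|\{\lambda\in\Lambda:|a(x,\lambda)\cdot\xi|<\nu\}|\le M\nu^\alpha$ for all $|\xi|=1$ and $\nu>0$.

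Bounded $BV$ drifts satisfy (A2) with $s=q=1$. Let $\rho$ be bounded, Borel, Lipschitz in $\lambda'$ and compactly supported in $\Lambda$. Put $\langle h\rangle=\int\rho h\,d\lambda$. For a Lebesgue exponent $t$, write $t^*=\max(t,t')$ and $v_t=\frac1t-\frac1p$.

### Previous results

For $x$-independent drifts, the gain in $L^2$ with $k=0$ is $\alpha/2$ [GLPS]. For measure sources and $p\le2$, every exponent below $\frac{\alpha/p'}{k+1+\alpha/p'}$ is reached [DLM, LPT]. For $a=(1,\lambda)$, $p\ge2$ and $\sigma=p'$, Jabin, Lin and Tadmor [JLT] obtain almost $\frac1{2(k+1)}$ derivatives in $L^2$.

For $x$-dependent drifts the known quantitative results are as follows.

* Gérard [G] treats smooth coefficients in the $L^2$ setting. Gérard and Golse [GG] obtain half a derivative there under a transversality condition. Neither covers measure sources or rough drifts.
* Erceg, Karlsen and Mitrović [EKM, Theorem 3.1] treat $a=(1,f)$ with measure sources. They assume (A3), $\sup_\lambda\|f(\cdot,\lambda)\|_{W^{s,q}}<\infty$ with $q>p'$, and bounded $\lambda$-derivatives of $f$ up to the order of the source. These assumptions imply (A1) and (A2) locally. They prove $\langle h\rangle\in W^{\beta,r}_{\rm loc}$ for $\beta<\beta_0(r)$ and $1<r<r_0$, where $r_0\le\min\{\frac D{D-1},\frac{pq}{p+q}\}$ and $\beta_0=O(1/D)$.
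* Alphonse, Guelmame and Vovelle [AGV] treat fields that are $C^2$ in $x$, with $k=0$ and $\sigma=r=p$. They obtain every exponent below $\frac{\alpha}{2p^*D(2D+\alpha)}$, assuming small divergence if $p\ne2$.

### New results

For $n,v\ge0$ define
$$
\Theta(n,v)=\min\left\{\frac{v_r}{v},\ \frac{\alpha/p'}{n+1+\alpha v},\ \frac{\alpha}{(n+1)\max(2,r)}\right\},
$$
omitting the first entry if $v=0$. Set
$$
\boxed{\ \beta_*=\min\big\{\Theta(k,v_\sigma),\ s\,\Theta(s,1/q)\big\}.\ }
$$
Let $\beta_{**}\ge\beta_*$ be given by the same formula with the first entry of $\Theta$ always omitted. At $r=1$ the first entry strictly exceeds the second. Hence $\beta_*=\beta_{**}$ for all $r$ in an interval $[1,r_*]$ with $r_*>1$.

**Theorem 1 (regularity).** Assume (A1)–(A3) and (1). For $0<\beta<\beta_*$ and $\Omega'\Subset\Omega$,
$$
\|\langle h\rangle\|_{W^{\beta,r}(\Omega')}\le C\Big(\|h\|_p+\sum_\kappa\|\gamma_\kappa\|_\sigma\Big).
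$$
The constant depends only on the parameters, $\beta$, the sets, $\rho$ and $M$.

**Theorem 2 (optimality).** Fix $p,q,\sigma,r,s,\alpha,k$ and let $\beta_*<\beta<1$. For some $d\ge1$, with $D=d+1$ and $m=m'=d$, there exist

* a time-independent field $a=(1,f)$ satisfying (A1)–(A3), and a weight $\rho\in C_c^\infty(\Lambda)$,
* a solution $h\in L^p$ of $\operatorname{div}_x(ah)=\partial_{\lambda_1}^k\gamma$ with $\gamma\in L^\sigma$,

such that $\langle h\rangle\notin W^{\beta,r}_{\rm loc}$. If $\beta>\beta_{**}$, such an example exists for every $d\ge1$.

Section 5 checks that $\beta_*>\beta_0(r)$ throughout the range of [EKM]. The table gives some cases, and its first two rows are the examples of [EKM, Remark 3.3]. In every row $\beta_*=\beta_{**}$, so the new exponent is optimal in every dimension.

| Case | Previous | $\beta_*$ |
|---|---|---|
| $D=2$, $\alpha=\frac12$, $k=1$, $p=2$, $\sigma=1$, $q=\infty$, $s=1$, $r=\frac95$ | $\frac1{252}$ [EKM] | $\frac19$ |
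| The same with $s=\frac1{10}$, $r=\frac{15}{14}$ | $\frac1{253}$ [EKM] | $\frac1{44}$ |
| $k=0$, $\sigma=r=p$, $a$ Lipschitz in $x$ | $\frac{\alpha}{2p^*D(2D+\alpha)}$ for $C^2$ fields [AGV] | $\frac\alpha{2p^*}$ |
| $h$ bounded, $a\in BV$, $\sigma=1$, $k\ge1$, $r\le2$ | $O(1/D)$ for $r<r_0$ [EKM] | $\frac{\alpha}{2(k+1)}$ |

For measure sources, $p\le2$ and $r$ near $1$, the formula reads
$$
\beta_*=\frac\alpha{p'}\min\left\{\frac1{k+1+\alpha/p'},\ \frac{s}{1+s+\alpha/q}\right\}.
$$
So the homogeneous exponent survives exactly when $s(k+\alpha/p')\ge1+\alpha/q$.

Kinetic functions of conservation laws have more structure, and we obtain more.

**Theorem 3 (conservation laws).** Let $m=m'=1$, let $\Lambda$ be an interval, and assume (A1)–(A3) with $1\le q\le2$. Let $u$ be measurable with values in a compact subinterval of $\Lambda$. Suppose that for some bounded $\psi$, the function $h=\mathbf 1_{\{\lambda<u(x)\}}-\psi(\lambda)$ solves (1) with $k=1$ and measures $\gamma_0,\gamma_1$. Then
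$$
u\in B^{\beta}_{2,\infty,\rm loc}(\Omega),\qquad \beta=\min\left\{\frac{\alpha}{2+\alpha},\ \frac{s\alpha}{1+s+\alpha/q}\right\}.
$$

Take $s=q=1$ and $\psi=\frac12$. Then the quasi-solutions with discontinuous $BV$ flux of [EKM, Theorem 4.3] lie in $B^{\alpha/(2+\alpha)}_{2,\infty,\rm loc}$. This is the exponent that [LPT] reach, up to the endpoint, for $x$-independent fluxes. For $\alpha=1$ it cannot be raised even for Burgers' equation: solutions with finite entropy production need not have more than $1/3$ of a derivative [DW].

**Scope.** Optimality refers to the class (A1)–(A3). Drifts that are smoother in $x$ or $\lambda$ may do better, and we do not claim to improve [G, GG] in their smooth $L^2$ setting. We leave open the endpoint $\beta=\beta_*$, and the best exponent in a fixed dimension when $\beta_*<\beta_{**}$.

**Method and credit.** Freezing the drift is the idea of [EKM]. Splitting according to the size of the symbol goes back to [GLPS, DLM], and is done dyadically in [TT]. Averages along lines are used in [JV, AM]. That integrability of $h$ beyond $L^2$ can compensate for a rough source was observed in [JLT]. The bootstrap in Theorem 3 follows [LPT].

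The new step is to freeze the drift afresh at every length scale and to compare consecutive scales through the identity $A-B=A(1-B)-B(1-A)$. In each product, one factor gains from non-degeneracy and the other from the equation. The cutoffs to cubes are never differentiated.

## 2. A dyadic estimate

### 2.1 Reductions

Let $\zeta\in C_c^\infty(\Omega)$. Replacing $h$ by $\zeta h$ multiplies each $\gamma_\kappa$ by $\zeta$ and adds $h\,a\cdot\nabla\zeta\in L^p\subset L^\sigma$ to $\gamma_0$. So we may assume that $h$ and the $\gamma_\kappa$ vanish for $x$ outside a fixed compact set $X\subset\Omega$. We extend them by zero and normalize $\|h\|_p+\sum\|\gamma_\kappa\|_\sigma\le1$.

Let $L=\operatorname{supp}\rho$. Fix a finite union $S$ of dyadic cubes with $X\subset\operatorname{int}S$ and $\overline S\subset\Omega$.

Let $\Delta_j$, $j\ge0$, be Littlewood–Paley projections, with symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Let $K$ be the Laplacian of a nonzero, nonnegative function in $C_c^\infty(B_{1/2})$. Then $\int K=0$, and $\widehat K(\xi)=\int e^{-ix\cdot\xi}K\,dx$ does not vanish for $0<|\xi|\le3$. Write
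$$
\ell=2^{-j},\qquad K_\ell=\ell^{-D}K(\cdot/\ell),\qquad g=K_\ell*h,
$$
where $*$ is convolution in $x$. Dividing the symbol of $\Delta_j$ by $\widehat K(\ell\xi)^2$ gives
$$
\|\Delta_j\langle h\rangle\|_r\lesssim\|K_\ell*\langle g\rangle\|_r .\tag{2}
$$
We take $j\ge j_0$ with $j_0$ large and fixed, so that $K_\ell*\langle g\rangle$ is supported in $S$. Implicit constants never depend on the solution, the scales or the cubes.

**Proposition 4.** Let $\theta_1,\theta_2\in[0,1]$ and $r_1,r_2,r_3\in[r,p]$ satisfy
$$
k\theta_1<1,\qquad \frac1{r_1}\ge\frac1p+\theta_1v_\sigma,\qquad \frac1{r_2}\ge\frac1p+\frac{\theta_2}q .\tag{3}
$$
Put
$$
B(\delta)=\delta^{\alpha/r_1^*}\big(\ell\,\delta^{-k-1}\big)^{\theta_1}+\delta^{\alpha/r_2^*}\big(\ell^s\delta^{-s-1}\big)^{\theta_2}.
$$
Then for every dyadic number $\delta_0\in[\ell^{1/2},1]$,
$$
\|\Delta_j\langle h\rangle\|_r\lesssim\delta_0^{\alpha/r_3^*}\|g\|_{L^{r_3}(\mathbb R^D\times\Lambda)}+\sum_{\delta\text{ dyadic},\ \delta_0\le\delta\le1}B(\delta).
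$$

The rest of this section proves the proposition.

### 2.2 Frozen drifts and line averages

For dyadic $T\in[\ell,\ell^{1/2}]$, let $\mathcal Q_T$ be the partition of $S$ into dyadic cubes of side $T$. For $Q\in\mathcal Q_T$ put $Q^*=Q+B_{3MT}$ and $Q^{**}=Q+B_{5MT}$. These sets lie in $\Omega$ if $j_0$ is large, and they have bounded overlap.

For a family $W=(W_Q)_{Q\in\mathcal Q_T}$, let $\|W\|_{t,T}$ be its $L^t$ norm on the disjoint union of the sets $Q^*\times L$. That union has measure $\lesssim1$.

We choose points $y_Q\in Q$ at which (A1) and (A3) hold, such that $a_Q=a(y_Q,\cdot)$ satisfies
$$
\Big(\sum_{Q\in\mathcal Q_T}\|a-a_Q\|_{L^q(Q^{**}\times\Lambda)}^q\Big)^{1/q}\lesssim T^s .\tag{4}
$$
This is possible for the following reason. If $q<\infty$, (A2) gives
$$
\sum_Q\frac1{|Q|}\int_Q\|a-a(y,\cdot)\|^q_{L^q(Q^{**}\times\Lambda)}\,dy\le T^{-D}\int_{|z|\le CT}M^q|z|^{sq}\,dz\lesssim T^{sq},
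$$
and we pick $y_Q$ where the integrand is at most its mean over $Q$. If $q=\infty$, the left side of (4) is read as a supremum, and almost every $y_Q$ works by Fubini's theorem.

For $b\in\mathbb R^D$ and a polynomial $w(\tau)$, set
$$
A_b^wG(x)=\int_0^1w(\tau)\,G(x-\tau b)\,d\tau .
$$
These are convolution operators, so they commute with each other and with $K_\ell*$. Integration by parts gives
$$
A_b^w(b\cdot\nabla G)=w(0)G-w(1)G(\cdot-b)+A_b^{w'}G .\tag{5}
$$
In particular, the symbol of $A_b^w$ is $O((1+|b\cdot\xi|)^{-1})$.

For $Q\in\mathcal Q_T$ put $b_Q(\lambda)=Ta_Q(\lambda)$, and let $A_Q^w$ act on $G(\cdot,\lambda)$ as $A^w_{b_Q(\lambda)}$. Write $A_Q=A_Q^1$ and $E_Q=b_Q\cdot\nabla_xg$. By (5) with $w=1-\tau$,
$$
(1-A_Q)g=A_Q^{1-\tau}E_Q .\tag{6}
$$

### 2.3 The gain from non-degeneracy

**Lemma 5.** Let $H\in C_c^\infty(B_1)$ with $\int H=0$, let $w$ be a polynomial, and let $1\le t\le\infty$. For each $Q\in\mathcal Q_T$, let $R$ be $Q$ or its dyadic parent, and let $|\phi_Q(\lambda)|\le1$. Then
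$$
\Big\|\sum_Q\mathbf 1_Q\;H_\ell*\int_L\phi_Q\,A_R^wW_Q\,d\lambda\Big\|_{L^t}\lesssim(\ell/T)^{\alpha/t^*}\|W\|_{t,T}.
$$

*Proof.* Since $\ell+2MT\le3MT$, the values on $Q$ involve $W_Q$ only on $Q^*\times L$. So it suffices to bound the operator $G\mapsto H_\ell*\int_L\phi_QA_R^wG\,d\lambda$ from $L^t(\mathbb R^D\times L)$ to $L^t(\mathbb R^D)$.

For $t=1$ and $t=\infty$ its norm is $\lesssim1$. For $t=2$, Plancherel's theorem and the Cauchy–Schwarz inequality bound its squared norm by a constant times
$$
\sup_{\xi\ne0}|\widehat H(\ell\xi)|^2\int_L\frac{d\lambda}{(1+T|a_R(\lambda)\cdot\xi|)^2}.
$$
Split $L$ according to the dyadic size of $1+T|a_R\cdot\xi|$. By (A3), the integral is $\lesssim(T|\xi|)^{-\alpha}\sum_{n\ge0}2^{(\alpha-2)n}$. Also $|\widehat H(\ell\xi)|^2\lesssim|\ell\xi|^\alpha$, because $\widehat H(0)=0$. So the $L^2$ norm is $\lesssim(\ell/T)^{\alpha/2}$. The Riesz–Thorin theorem gives the remaining $t$. ∎

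### 2.4 The gain from the equation

Fix $0<\varepsilon_0<\min\{1,\operatorname{dist}(L,\partial\Lambda)\}$. For $\eta\in C_c^\infty(\{|\lambda'|<\varepsilon_0\})$, write $\eta_\mu=\mu^{-m'}\eta(\cdot/\mu)$. Let $\star$ denote convolution in $\lambda'$. If $m'=0$, then $\eta_\mu\star$ is the identity.

**Lemma 6.** Let $0<\mu\le\ell/T$, let $w$ be a polynomial, and put $W_Q=A_Q^w(\eta_\mu\star E_Q)$ for $Q\in\mathcal Q_T$. Under (3), we can write $W=W'+W''$ with
$$
\|W'\|_{r_1,T}\lesssim(T\mu^{-k})^{\theta_1},\qquad\|W''\|_{r_2,T}\lesssim(T^{1+s}/\ell)^{\theta_2}.
$$

*Proof.* **Step 1: an $L^p$ bound.** With $z$ denoting a shift in $\lambda'$,
$$
W_Q(\cdot,\lambda)=\int\eta_\mu(z)\,A^w_{b_Q(\lambda)}\Big[b_Q(\lambda)\cdot\nabla g(\cdot,\lambda-z)+\big(b_Q(\lambda-z)-b_Q(\lambda)\big)\cdot\nabla g(\cdot,\lambda-z)\Big]dz .
$$
In the first term, (5) removes the derivative. In the second, (A1) gives $|b_Q(\lambda-z)-b_Q(\lambda)|\le MT\mu\le M\ell$, while $\|\nabla K_\ell\|_1\lesssim1/\ell$. Hence
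$$
\|W_Q(\cdot,\lambda)\|_{L^p(Q^*)}\lesssim\int|\eta_\mu(z)|\,\|h(\cdot,\lambda-z)\|_{L^p(Q^{**})}\,dz .
$$
By Young's inequality and bounded overlap, $\|W\|_{p,T}\lesssim1$.

**Step 2: use of the equation.** Since $a_Q$ does not depend on $x$,
$$
E_Q=T\,K_\ell*\operatorname{div}(ah)+T\,K_\ell*\operatorname{div}\big((a_Q-a)h\big).
$$
Both terms are functions. Let $W=W^1+W^2$ be the corresponding splitting. By (1), for $\lambda$ near $L$,
$$
\eta_\mu\star K_\ell*\operatorname{div}(ah)=\sum_{|\kappa|\le k}(\partial^\kappa\eta_\mu)\star K_\ell*\gamma_\kappa .
$$
Therefore $\|W_Q^1\|_{L^\sigma(Q^*\times L)}\lesssim T\mu^{-k}\sum_\kappa\|\gamma_\kappa\|_{L^\sigma(Q^{**}\times\Lambda)}$. For measures, we use here that the $L^1$ norm of a function equals its total variation as a measure.

Put $1/p_1=1/p+1/q\le1$. Then
$$
\|W_Q^2\|_{L^{p_1}(Q^*\times L)}\lesssim\frac T\ell\,\|(a_Q-a)h\|_{L^{p_1}(Q^{**}\times\Lambda)}.
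$$
Summing over $Q$, and using Hölder's inequality and (4), we get
$$
\|W^1\|_{\sigma,T}\lesssim T\mu^{-k},\qquad\|W^2\|_{p_1,T}\lesssim T^{1+s}/\ell .
$$

**Step 3: interpolation.** Let $W'=W\mathbf 1_{\{|W^1|\ge|W^2|\}}$ and $W''=W-W'$. Pointwise,
$$
|W'|\le|W|^{1-\theta_1}|2W^1|^{\theta_1},\qquad|W''|\le|W|^{1-\theta_2}|2W^2|^{\theta_2}.
$$
By (3), $\frac{1-\theta_1}p+\frac{\theta_1}\sigma\le\frac1{r_1}$ and $\frac{1-\theta_2}p+\frac{\theta_2}{p_1}\le\frac1{r_2}$. Hölder's inequality on a space of measure $\lesssim1$ concludes the proof. ∎

### 2.5 Proof of Proposition 4

Put $U_T=\sum_{Q\in\mathcal Q_T}\mathbf 1_Q\,K_\ell*\langle A_Qg\rangle$ and $T_0=\ell/\delta_0$. Then, summing over dyadic $T$,
$$
K_\ell*\langle g\rangle=\big(K_\ell*\langle g\rangle-U_\ell\big)+\sum_{\ell\le T<T_0}(U_T-U_{2T})+U_{T_0}.\tag{7}
$$
Lemma 5 with $W_Q=g$ gives $\|U_{T_0}\|_r\lesssim\|U_{T_0}\|_{r_3}\lesssim\delta_0^{\alpha/r_3^*}\|g\|_{r_3}$.

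Now fix $T<T_0$ and put $\delta=\ell/T$. Let $Q\in\mathcal Q_T$ have parent $\widehat Q$. For each $\lambda$ the operators $A_Q$ and $A_{\widehat Q}$ commute, so
$$
A_Q-A_{\widehat Q}=A_Q(1-A_{\widehat Q})-A_{\widehat Q}(1-A_Q).
$$
By (6), the restriction of $U_T-U_{2T}$ to $Q$ is the difference of the two functions
$$
V_Q=K_\ell*\big\langle A_RA_{R'}^{1-\tau}E_{R'}\big\rangle,\qquad(R,R')=(Q,\widehat Q)\ \text{ or }\ (\widehat Q,Q).
$$
Fix one of the two choices. Then $V_Q=\int\Psi(\cdot,\lambda)*E_{R'}(\cdot,\lambda)\,d\lambda$, where
$$
\Psi(y,\lambda)=\rho(\lambda)\int_0^1\!\!\int_0^1(1-\tau')\,K_\ell\big(y-\tau b_R(\lambda)-\tau'b_{R'}(\lambda)\big)\,d\tau\,d\tau'.
$$
This kernel is bounded, compactly supported and Lipschitz in $\lambda'$. For $i\le m'$ and a.e. $\lambda$,
$$
\partial_{\lambda_i}\Psi=(\partial_i\rho)A_RA_{R'}^{1-\tau}K_\ell-\frac\rho\ell\sum_{n=1}^D\Big[(\partial_ib_{R,n})A_R^\tau A_{R'}^{1-\tau}+(\partial_ib_{R',n})A_RA_{R'}^{\tau(1-\tau)}\Big](\partial_nK)_\ell .\tag{8}
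$$
The scalar coefficients in (8), including the factor $1/\ell$, are $O(T/\ell)=O(1/\delta)$.

Choose $\eta$ as in §2.4 with $\int\eta=1$, and put $\eta^i(z)=z_i\eta(z)$. Then $\partial_\mu\eta_\mu=-\sum_i\partial_i\big((\eta^i)_\mu\big)$. Also $\eta_\mu\star E_{R'}\to E_{R'}$ in $L^1(\mathbb R^D\times L)$ as $\mu\to0$. Integrating in $\mu$, and integrating by parts once in $\lambda'$, gives
$$
V_Q=\int\Psi*(\eta_{\delta/2}\star E_{R'})\,d\lambda-\sum_{i\le m'}\int_0^{\delta/2}\!\!\int\partial_{\lambda_i}\Psi*\big((\eta^i)_\mu\star E_{R'}\big)\,d\lambda\,d\mu .\tag{9}
$$

By (8), each $\lambda$-integral in (9) is a sum of boundedly many terms
$$
H_\ell*\int_L\phi_Q\,A_R^wW_{R'}\,d\lambda,\qquad H\in\{K,\partial_1K,\dots,\partial_DK\}.
$$
Here $W$ is a family as in Lemma 6, at scale $T$ or $2T$. That lemma applies because $\mu\le\delta/2=\ell/(2T)$. We have $|\phi_Q|\lesssim1$ in the first term of (9), and $|\phi_Q|\lesssim1/\delta$ in the others.

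If $R'=\widehat Q$, we regard $W$ as a family indexed by the children $Q$. Since $Q^*\subset\widehat Q^*$, this increases its norms by at most a factor $2^D$.

Split $W=W'+W''$ by Lemma 6. Apply Lemma 5 with $t=r_1$ to $W'$ and with $t=r_2$ to $W''$. Since $r\le r_1,r_2$ and $S$ is bounded, we obtain
$$
\Big\|\sum_Q\mathbf 1_QV_Q\Big\|_r\lesssim\Phi(\delta/2)+\frac1\delta\int_0^{\delta/2}\Phi(\mu)\,d\mu,
$$
where
$$
\Phi(\mu)=\delta^{\alpha/r_1^*}(T\mu^{-k})^{\theta_1}+\delta^{\alpha/r_2^*}(T^{1+s}/\ell)^{\theta_2}.
$$
Because $k\theta_1<1$ and $T=\ell/\delta$, the right side is $\lesssim\Phi(\delta)=B(\delta)$. Thus $\|U_T-U_{2T}\|_r\lesssim B(\delta)$.

Finally, on $Q\in\mathcal Q_\ell$ the first term of (7) equals $K_\ell*\langle A_Q^{1-\tau}E_Q\rangle$. This is $V_Q$ with $R'=Q$, $\delta=1$ and $b_R$ replaced by $0$. The same argument, with Young's inequality in place of Lemma 5, bounds it by a constant times $B(1)$. Together with (2), this proves the proposition. ∎

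## 3. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Let $\theta=\Theta(n,v)$ and $y=(n+1)\theta/\alpha$. The definition of $\Theta$ gives
$$
\frac1p+\theta v\le\frac1r,\qquad\frac1p+\theta v\le1-y,\qquad y\le\frac1r,\qquad y\le1-y .
$$
Define $t$ by $1/t=\max\{1/p+\theta v,\,y\}$. Then $r\le t\le p$ and $y\le1/t\le1-y$. Hence
$$
\alpha/t^*\ge(n+1)\theta .\tag{10}
$$

Apply this with $(n,v)=(k,v_\sigma)$ to get $(\theta_1,r_1)$, and with $(n,v)=(s,1/q)$ to get $(\theta_2,r_2)$. Since $\Theta(n,v)\le\frac1{2(n+1)}$, condition (3) holds. By (10), for all $\delta\le1$,
$$
B(\delta)\le\ell^{\theta_1}+\ell^{s\theta_2}\le2\ell^{\beta_*}.
$$
Take $r_3=r_2$ and a dyadic $\delta_0\in[\ell^{1/2},2\ell^{1/2})$. By (10) and $s\le1$,
$$
\delta_0^{\alpha/r_2^*}\|g\|_{r_2}\lesssim\ell^{(1+s)\theta_2/2}\le\ell^{s\theta_2}.
$$
Proposition 4 therefore gives $\|\Delta_j\langle h\rangle\|_r\lesssim j\,2^{-j\beta_*}$ for $j\ge j_0$. The remaining blocks are $\lesssim\|\langle h\rangle\|_r\lesssim1$. Hence $\langle h\rangle$ is bounded in $B^\beta_{r,r}=W^{\beta,r}$ for $0<\beta<\beta_*$. Choosing $\zeta=1$ on $\Omega'$ in §2.1 finishes the proof. ∎

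### Proof of Theorem 3

Here constants may depend on $u$. Take $\rho=1$ on an interval containing the range of $u$. Then $\langle h\rangle=u+\text{const}$, and
$$
\int_\Lambda|h(x,\lambda)-h(y,\lambda)|^2\,d\lambda=|u(x)-u(y)|.
$$
Fix $\zeta\in C_c^\infty(\Omega)$. Put $U=\langle\zeta h\rangle$ and $\omega(\ell)=\sup_{|z|\le\ell}\|U(\cdot+z)-U\|_2$. For small $|z|\le\ell$, the identity above gives
$$
\|(\zeta h)(\cdot+z,\cdot)-\zeta h\|_2^2\lesssim|z|+\|U(\cdot+z)-U\|_1\lesssim\ell+\omega(\ell).
$$
Since $\int K=0$, the function $g=K_\ell*(\zeta h)$ satisfies $\|g\|_2^2\lesssim\ell+\omega(\ell)$.

Apply Proposition 4 to $\zeta h$ with
$$
p=\infty,\qquad\sigma=k=1,\qquad r=r_1=r_2=r_3=2,\qquad\theta_1=\tfrac12,\qquad\theta_2=\tfrac q2 .
$$
Take a dyadic $\delta_0\in[\ell^{\beta/\alpha},2\ell^{\beta/\alpha})$, which is allowed because $\beta/\alpha\le1/2$. The definition of $\beta$ gives
$$
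\ell\delta_0^{-2}\le\delta_0^\alpha,\qquad\ell^s\delta_0^{-1-s}\le\delta_0^{\alpha/q}.
$$
So $B(\delta_0)\le2\delta_0^\alpha$. Both terms of $B$ are negative powers of $\delta$, so the dyadic sum is $\lesssim B(\delta_0)\lesssim\ell^\beta$. Hence
$$
\|\Delta_jU\|_2\le C\,\ell^{\beta/2}\big(\ell^\beta+\omega(\ell)\big)^{1/2}.\tag{11}
$$
After enlarging $C$, this holds for all $j\ge0$.

Put $Y_b=1+\sup_j2^{jb}\|\Delta_jU\|_2$. Since $\omega$ is bounded, (11) gives $Y_{\beta/2}<\infty$. Uniformly for $b\in[\beta/2,\beta]$,
$$
\omega(\ell)\lesssim\sum_i\min(1,2^i\ell)\,\|\Delta_iU\|_2\lesssim Y_b\,\ell^b .
$$
So (11) yields $Y_{(b+\beta)/2}\le C_1Y_b^{1/2}$, with $C_1$ independent of $b$. By induction, $Y_{b_n}\le\max(C_1^2,Y_{\beta/2})$ for $b_n=(1-2^{-n})\beta$, $n\ge1$. Letting $n\to\infty$ gives $Y_\beta<\infty$. ∎

## 4. Proof of Theorem 2

Write $x=(x_0,x_1,\dots,x_d)$, with $x_0$ the time. Take
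$$
\Omega=(-5,5)^{d+1},\qquad\Omega_0=(0,\pi)^{d+1},\qquad\Lambda=(\tfrac12,3)^d .
$$
Let $\rho(\lambda)=\prod_i\rho_1(\lambda_i)$, where $0\le\rho_1\in C_c^\infty(\frac12,3)$ equals $1$ on $[1,2]$.

For a fixed field, the pairs $(h,\gamma)\in L^p\times L^\sigma$ solving $\operatorname{div}(ah)=\partial_{\lambda_1}^k\gamma$ form a Banach space. Suppose all their averages lie in $W^{\beta,r}_{\rm loc}$. Then the closed graph theorem and the embedding $W^{\beta,r}\subset B^\beta_{r,\infty}$ give, for small $z$,
$$
\|\langle h\rangle(\cdot+z)-\langle h\rangle\|_{L^r(\Omega_0)}\le C|z|^\beta\big(\|h\|_p+\|\gamma\|_\sigma\big).\tag{12}
$$
So it suffices to find a field for which (12) fails. Complex solutions may be used, since the field is real.

The number $\beta_*$ is a minimum of at most six entries. Sections 4.1 and 4.2 treat the four entries of $\beta_{**}$, and §4.3 treats the other two.

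### 4.1 The field

First let $d=1$. We take $a=(1,1/c)$ with $c=c(x_1,\lambda)\in[\frac12,3]$. For $h=cF$ the equation becomes
$$
c\,\partial_0F+\partial_1F=\partial_\lambda^k\gamma .\tag{13}
$$

Let $Z$ be the $1$-periodic function with $Z(y)=|y|-\frac14$ for $|y|\le\frac12$. It has mean zero. Let $I_n=[1+2^{-n},1+2^{1-n}]$ for $n\ge n_0$, with $n_0$ large. Set $c=\lambda$ outside the interiors of these intervals.

On $I=I_n$, suppressing the index $n$, put $\delta=2^{-n^2}$. Choose $P\in[\delta^\alpha,2\delta^\alpha]$ to be an integer multiple of $\delta$, and let
$$
J=\Big\lfloor\frac{|I|}{2P}\Big\rfloor-1,\qquad c_j=\min I+2jP,\qquad\Pi_j=[c_j,c_j+P]\quad(1\le j\le J).
$$
Given $e_j\in\{0,1\}$ and $T>0$, define
$$
c(x_1,\lambda)=c_j+\delta\,Z\Big(\frac{\lambda-c_j}\delta+e_j\frac{x_1}T\Big),\qquad\lambda\in\Pi_j .
$$
On the remaining gaps in $I$, interpolate affinely in $\lambda$.

**Verification of (A1).** The $\lambda$-slope of $c$ is $\pm1$ on the $\Pi_j$ and lies in $[\frac12,3]$ on the gaps. So $c$ and $1/c$ are Lipschitz in $\lambda$, uniformly in $x_1$.

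**Verification of (A3).** Fix $x_1$ and an interval $Y$ of length $\nu\le1$. The function $c$ takes equal values at the two ends of each $\Pi_j$. So the images of the gaps tile $I$, and the gaps contribute at most $2\nu$ to $|\{\lambda\in I:c\in Y\}|$.

Lebesgue measure on $\Pi_j$ is pushed forward to the uniform measure of mass $P$ on $[c_j-\frac\delta4,c_j+\frac\delta4]$. The interval $Y$ meets at most $2+\nu/P$ of these sets. Each contributes at most $P\min(1,2\nu/\delta)\le\min(P,4\nu^\alpha)$. Thus $|\{\lambda\in I:c\in Y\}|\le11\nu^\alpha$.

Each $I_n$ is mapped into itself, and at most two of the $I_n$ overlap $Y$ without being contained in it. Therefore $|\{\lambda\in\Lambda:c\in Y\}|\lesssim\nu^\alpha$.

Now let $|\xi|=1$ and $|a\cdot\xi|<\nu<\frac1{60}$. Then $|c\xi_0+\xi_1|<3\nu$. This forces $|\xi_0|\ge\frac1{10}$, so $c$ lies in a fixed interval of length $60\nu$. This proves (A3).

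**Four cases.** We choose a set of indices $\mathcal J$ and a frequency $N$ as in the table. In cases (a) and (b), all $e_j=0$. In cases (c) and (d), $e_j=1$ exactly for $j\in\mathcal J$.

| Case | $\mathcal J$ | $T^s$ | $N$ | Entry of $\beta_{**}$ |
|---|---|---|---|---|
| (a) | $\{1\}$ | – | $\delta^{-(k+1+\alpha v_\sigma)}$ | $\frac{\alpha/p'}{k+1+\alpha v_\sigma}$ |
| (b) | $\{1,\dots,J\}$ | – | $\delta^{-(k+1)}$ | $\frac{\alpha}{(k+1)\max(2,r)}$ |
| (c) | $\{1\}$ | $2^n\delta^{1+\alpha/q}$ | $1/(\delta T)$ | $\frac{s\alpha/p'}{1+s+\alpha/q}$ |
| (d) | $\{1,\dots,J\}$ | $2^n\delta$ | $1/(\delta T)$ | $\frac{s\alpha}{(1+s)\max(2,r)}$ |

In all cases $NP\ge N\delta\ge1$.

**Verification of (A2).** In (a) and (b) the field does not depend on $x$. In (c) and (d), for $\lambda\in I_n$,
$$
|c(x_1+z,\lambda)-c(x_1,\lambda)|\le\delta\min(1,|z|/T)\le\delta T^{-s}|z|^s .
$$
In case (c) this difference vanishes outside a set of $\lambda$ of measure $4P$. So in both cases $I_n$ contributes $O(2^{-n}|z|^s)$ to the norm in (A2). Summing over $n$ proves (A2).

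### 4.2 The solutions

Fix $n$ and signs $\epsilon_j=\pm1$. For $j\in\mathcal J$ and $\lambda\in\Pi_j$, put $y=(\lambda-c_j)/\delta$ and
$$
F=\frac{\epsilon_j}{c_j}\,e^{iN(x_0-c_jx_1)}\,G(x_1,y).
$$
Set $F=0$ for all other $\lambda$. The profile $G$ is $1$-periodic in $y$ and is chosen as follows.

*Cases (a) and (b).* Let $\Gamma\ge0$ be smooth, nonzero, $1$-periodic and supported in $(\frac14,\frac12)+\mathbb Z$. On that set $Z>0$ and $Z'=1$. Take $G=\Gamma^{(k)}(y)/Z(y)$. Since $c-c_j=\delta Z(y)$, equation (13) holds with
$$
\gamma=iN\delta^{k+1}\frac{\epsilon_j}{c_j}\,e^{iN(x_0-c_jx_1)}\,\Gamma(y)\quad\text{on }\Pi_j,\ j\in\mathcal J,
$$
and $\gamma=0$ elsewhere. Integrating by parts, $\int_0^1G\,dy=k!\int_0^1\Gamma Z^{-k-1}dy>0$.

*Cases (c) and (d).* Take $G=\exp\big(-i\int_y^{y+x_1/T}Z\big)$. Since $N\delta T=1$, equation (13) holds with $\gamma=0$. Every integral of $Z$ over an interval has modulus at most $\frac14$, so $\operatorname{Re}G\ge\frac12$.

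In all four cases $|G|\lesssim1$, and the mean $G_0(x_1)=\int_0^1G\,dy$ satisfies $|G_0|\gtrsim1$. By the choice of $N$,
$$
\|h\|_p+\|\gamma\|_\sigma\lesssim P^{1/p}\ \text{ in (a), (c)},\qquad\|h\|_p+\|\gamma\|_\sigma\lesssim1\ \text{ in (b), (d)}.
$$
Since $c/c_j=1+O(\delta)$ on $\Pi_j$,
$$
\langle h\rangle=e^{iNx_0}\,P\Big(G_0(x_1)\sum_{j\in\mathcal J}\epsilon_je^{-iNc_jx_1}+O(\delta|\mathcal J|)\Big).
$$
The bracket depends only on $x_1$, so the shift $z=(\pi/N,0)$ reverses the sign of $\langle h\rangle$.

In cases (a) and (c), (12) therefore implies
$$
N^\beta\delta^{\alpha/p'}\lesssim1.\tag{14}
$$

In cases (b) and (d), the modulus of the sum is $\big|\sum_{j\le J}\epsilon_je^{-2iNPjx_1}\big|$, which has period $\pi/(NP)\le\pi$. We bound its $L^r(0,\pi)$ norm from below.

* If $r\le2$, Khintchine's inequality gives signs for which the norm is $\gtrsim J^{1/2}$.
* If $r\ge2$, the choice $\epsilon_j=1$ gives a Dirichlet kernel, of norm $\gtrsim J^{1-1/r}$.

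The error $\delta J\le1$ is negligible, because $J\approx2^{-n}/P\to\infty$. So (12) implies
$$
N^\beta\delta^{\alpha/\max(2,r)}\lesssim2^n.\tag{15}
$$

Suppose $\beta$ exceeds the entry in the last column of the table. Then the left side of (14) or (15) is at least $2^{-Cn}\delta^{-\varepsilon}=2^{\varepsilon n^2-Cn}$ for some $\varepsilon>0$. This is a contradiction as $n\to\infty$.

**Higher dimensions.** For $d>1$, take $a=(1,1/c(x_1,\lambda_1),\lambda_2,\dots,\lambda_d)$ and the same solutions, constant in the new variables. Only (A3) needs checking. If $|\xi_i|\ge\frac1{10d}$ for some $i\ge2$, integrate first in $\lambda_i$. Otherwise the vector $(\xi_0+\sum_{i\ge2}\xi_i\lambda_i,\ \xi_1)$ has length at least $\frac12$, and we integrate first in $\lambda_1$, using the case $d=1$.

This proves Theorem 2 for $\beta>\beta_{**}$, in every dimension.

### 4.3 The two remaining entries

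Write $x=(x_0,y)$ with $y\in\mathbb R^d$. Let $R_n=4^{-n}$, and choose disjoint balls $B(y^n,2R_n)\subset(0,\pi)^d$. Put $\phi_n=\phi((y-y^n)/R_n)$, where $\phi\in C_c^\infty(B_1)$ is nonzero and $0\le\phi\le1$.

Every field $a=(1,\lambda/\varpi(y))$ with $1\le\varpi\le3$ satisfies (A1). It satisfies (A3) with exponent $1$, hence also with exponent $\alpha$. In both examples below, $\gamma$ is a $k$-fold primitive of $\operatorname{div}(ah)$ in $\lambda_1$, and $z$ is the shift by $\pi/N_n$ in $y_1$.

**The case $v_\sigma>0$ and $\beta>v_r/v_\sigma$.** Take $\varpi=1$, $d>1/v_\sigma$, $N_n=R_n^{-dv_\sigma}$ and $h=\phi_n\cos(N_ny_1)$. Then $N_nR_n\to\infty$, and
$$
\|h\|_p+\|\gamma\|_\sigma\lesssim R_n^{d/p}+N_nR_n^{d/\sigma}=2R_n^{d/p}.
$$
The left side of (12) is $\gtrsim R_n^{d/r}$. So (12) gives $R_n^{d(v_r-\beta v_\sigma)}\lesssim1$, which is false for large $n$.

**The case $q<\infty$ and $\beta>sqv_r$.** Take $d>1+sq$ and $N_n=R_n^{-(d-1)/(sq)}$, so that $N_nR_n\to\infty$. Let
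$$
\varpi=2+\sum_n\phi_n\cos(N_ny_1).
$$
Then (A2) holds, since $\sum_nR_n^{d/q}N_n^s=\sum_nR_n^{1/q}<\infty$.

Take $h=\varpi\phi_n=2\phi_n+\phi_n^2\cos(N_ny_1)$. Then $\operatorname{div}(ah)=\lambda\cdot\nabla\phi_n$, so $\|h\|_p+\|\gamma\|_\sigma\lesssim R_n^{d/p-1}$. The left side of (12) is again $\gtrsim R_n^{d/r}$. So (12) forces
$$
\beta\,\frac{d-1}{sq}\le dv_r+1,
$$
which is false if $d$ is large. This completes the proof of Theorem 2. ∎

**Remark 7.** For Lipschitz drifts with $k=0$ and $p=\sigma=r=2$, the optimal gain is $\alpha/4$, half the homogeneous one. A loss persists for the $C^2$ fields of [AGV], where $\alpha/2$ is mentioned as the expected order. To see this for $\alpha\le\frac12$, use case (d) with $Z(y)=\frac1{2\pi}\cos2\pi y$ and $T^2=2^n\delta$. Each $\Pi_j$ now contributes $\lesssim P\min(1,(\nu/\delta)^{1/2})\lesssim\nu^\alpha$ to the sublevel sets, so (A3) still holds. The first two $x$-derivatives of $c$ are bounded, and (15) forces $\beta\le\alpha/3$.

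## 5. Comparison with the exponent of [EKM]

Let $\sigma=1$, and let $r$ lie in the range of [EKM], so that $r<2$ and $v_r>1/q$. Their exponent $\beta_0=\beta_0(r)>0$ is the value of the max–min problem in [EKM, §3.8]. Write $e_1,e_2,e_3$ for their parameters $\epsilon,\varepsilon,\sigma$, with $e_3=0$ if $p\ge2$. Their constraints imply
$$
\beta_0+e_3\Big(1-\frac p2\Big)<\frac\alpha4e_1,\qquad\frac{e_1}2<se_2,\qquad\frac{D+1}2e_2+\frac{e_1}2<1,
$$
$$
\beta_0+\Big(D+\frac{k+1}2\Big)e_1\le1-\frac D{r'}.\tag{16}
$$
For $p<2$ they also imply $\beta_0\le e_3pv_r$, and hence
$$
\beta_0<\frac{\alpha e_1}4\cdot\frac{v_r}{1/r-1/2}\le\frac{\alpha e_1}{2p'}.\tag{17}
$$
Eliminating the $e_i$ gives, for every $p$,
$$
\beta_0<\frac\alpha{\max(2,p')}\min\left\{\frac1{2D+k+1},\ \frac s{s+(D+1)/2}\right\}.
$$
On the other hand, since $r<2$ and $1/q\le1/p'$,
$$
\beta_{**}\ge\frac\alpha{\max(2,p')}\min\left\{\frac1{k+3/2},\ \frac s{s+3/2}\right\}>\beta_0 .
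$$

The two other entries of $\beta_*$ are $sqv_r$ and $p'v_r$. The first satisfies $sqv_r>s>\beta_0$. For the second, if $p\ge2$ then $p'v_r=1-p'/r'\ge1-D/r'>\beta_0$ by (16). If $p<2$, then (16) gives $e_1<\frac45(\frac1r-\frac12)$, and (17) gives $\beta_0<v_r/5<p'v_r$. Hence $\beta_*>\beta_0(r)$ in all cases.
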